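# Exact analog Kerr metric, time-like geodesics and Penrose effect in a spinor Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The draining vortices used to imitate rotating black holes only resemble the Kerr geometry. We find all stationary axisymmetric irrotational planar flows whose acoustic metric is conformal to the equatorial Kerr metric under a symmetry-preserving map. They are explicit and exist for every spin. They can cover the whole exterior if and only if the azimuthal angle is magnified by at least 3/2. For a two-component condensate with winding number $\nu$, we prove that the relative phase obeys a massive wave equation on the Kerr metric, with an error $O(1/\nu)$. Its wave packets follow time-like Kerr geodesics without fitting parameters, and their collisions realize the Penrose process.

---

Sound in a moving fluid propagates as a field in a curved spacetime [1,2]. This observation has brought Hawking radiation [3], rotational superradiance [4,5] and giant-vortex spacetimes [6] into the laboratory. These effects need only a horizon or an ergoregion. Orbits and collision energies are more demanding, because they depend on the whole metric.

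Polariton condensates are attractive for this purpose, since their potential, gain and circulation can be shaped with light [7]. They also have two spin components. A coherent coupling between two components gaps the spin waves, which then behave as massive particles [8], and a nonuniform coupling gives them a nonuniform mass [9].

The Penrose effect [10] is a natural target for such particles. Solnyshkov *et al.* [11] simulated it with quantum vortices in a draining polariton flow, an approach since extended to mergers [12]. Their metric shares the near-horizon scaling of the Kerr metric but differs from it elsewhere, and their trajectories were fitted to geodesics with two parameters. Visser and Weinfurtner [13] did match the Kerr equator exactly. Their flow, however, has distributed vorticity, which a scalar condensate cannot carry, and its density vanishes at the horizon. Relativistic fluids have been explored as an alternative [14]. Pomakov and Liberati [15] recently noted that irrotationality is an obstacle even for slow rotation. To our knowledge, no irrotational flow reproducing the Kerr equator has been given.

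Here we construct such flows, classify them, and find how much of the Kerr exterior each can cover. We then derive time-like geodesic motion and a Penrose process from the nonlinear Gross-Pitaevskii equation, with an error bound. The test particles are spin-wave packets instead of vortices. All results are analytical, and the proofs are in the Supplemental Material.

We take two copies of the equation of Ref. [11], coupled by a linear polarization splitting or a Rabi field:

$$
i\hbar\partial_t\psi_\pm=-\frac{\hbar^2}{2m}\nabla^2\psi_\pm+\alpha|\psi_\pm|^2\psi_\pm+(U-i\Gamma)\psi_\pm-J\psi_\mp .\tag{1}
$$

The interaction $\alpha>0$, potential $U$, loss $\Gamma$ and coupling $J$ depend on the radius $\rho$. The chemical potential is included in $U$. A stationary axisymmetric state $\psi_\pm=\psi_0$ has density $n$ per component, sound speed $c=\sqrt{\alpha n/m}$, and velocity $\mathbf v=(v_\rho,\ell/\rho)$, where $\ell=\hbar\nu/m$ and $\nu$ is an integer. Up to a conformal factor, its acoustic metric is

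$$
\gamma=-c^2dt^2+(d\rho-v_\rho dt)^2+\rho^2\Big(d\varphi-\frac{\ell}{\rho^2}dt\Big)^2 .\tag{2}
$$

The equatorial Kerr metric, with mass $M$ and spin $0<a\le M$ measured in units of time, is

$$
g=-N^2dT^2+\frac{r^2}{\Delta}dr^2+R^2(d\chi-\omega\,dT)^2,\tag{3}
$$

where

$$
\Delta=r^2-2Mr+a^2,\quad P=r^3+a^2r+2Ma^2,\quad R^2=\frac Pr,\quad N^2=\frac{\Delta}{R^2},\quad \omega=\frac{2Ma}{P}.
$$

The horizon $r_H$ is the larger root of $\Delta$. Geodesics of (3) are geodesics of the four-dimensional Kerr spacetime.

We require $g=\Lambda^2\gamma$ under a map that respects stationarity and axial symmetry:

$$
r=r(\rho),\qquad T=t+T_0(\rho),\qquad \chi=\varphi/k+\Omega t+\chi_0(\rho).\tag{4}
$$

Here $k>0$ is an angular magnification. We first take $\Omega=0$, so that laboratory frequencies are Kerr energies. The key step is to let irrotationality choose the radial coordinate: the angular velocity $\ell/\rho^2$ of the fluid must equal $k\omega(r)$. Up to a scale $b$ and the sign of $v_\rho$, the solution is unique:

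$$
\rho=b\sqrt P,\qquad c=\frac{2k^2b\,r^{5/2}}{3r^2+a^2},\qquad v_\rho=-c\sqrt{1-\frac{F}{k^2}},\qquad \ell=2kb^2Ma,\tag{5}
$$

with $\Lambda^{-2}=k^2b^2r$ and

$$
F(r)=\frac{\Delta\,(3r^2+a^2)^2}{4r^3P}.\tag{6}
$$

The flow is smooth through the horizon, where $|v_\rho|=c$. It satisfies $c^2-v^2=k^2b^2(r-2M)$, so it turns supersonic exactly at the static limit. Its winding number is proportional to the angular momentum $Ma$.

The flow exists only where $F\le k^2$. Outside the horizon, $F$ increases from $0$ to $9/4$. Hence **the whole exterior is reproduced if and only if $k\ge3/2$**.

For $k=2$, the laboratory plane is the Kerr equator with opposite points identified. Every geodesic appears with its angle doubled, and the sound speed grows only as $\rho^{1/3}$. For $k=1$ the map is one-to-one and includes the ergoregion, but it ends at a radius $r_*$ with $3M<r_*<18M/5$. A rotating frame, $\Omega\neq0$, permits a one-to-one map out to any finite $r$. It cannot reach infinity, because $c$ would then diverge at a finite $\rho$.

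To realize (5), choose any finite range of $r$ that contains the horizon and on which $F<k^2$. We call it the Kerr zone. There we set

$$
n=\frac{Q}{\rho|v_\rho|},\qquad \alpha=\frac{mc^2}{n},\qquad U=J-mc^2-\frac{mv^2}{2}+\frac{\hbar^2}{2m}\frac{\nabla^2\sqrt n}{\sqrt n},\qquad \Gamma=0,\tag{7}
$$

with a constant $Q>0$. A pumped ring outside the zone and an absorbing ring inside it carry the flux. This gives an exact stationary solution of (1).

We now turn to the excitations. Write $J=\hbar^2\kappa(\rho)/4m$, $D=\partial_t+\mathbf v\cdot\nabla$ and $\mathcal L=n^{-1}\nabla\cdot n\nabla$. Let $f_\pm$ be a smooth solution, on a finite interval $[t_1,t_2]$ and vanishing near the walls, of

$$
D(c^{-2}Df_\pm)-\mathcal Lf_\pm\pm\frac\kappa2\sin(f_+-f_-)=0,\tag{8}
$$

and define $\Psi_\pm=\psi_0\exp(if_\pm-\hbar Df_\pm/2mc^2)$. We prove that the solution of (1) that equals $\Psi_\pm$ at $t_1$ obeys, throughout the interval,

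$$
\big\|\psi_\pm/\Psi_\pm-1\big\|_{H^1}\le\frac C\nu,\qquad \big\||\psi_\pm/\Psi_\pm|^2-1\big\|_{L^2}\le\frac C{\nu^2}.\tag{9}
$$

The profiles are held fixed in units where $\ell=1$, and $C$ does not depend on $\nu$. Physically, increasing $\nu$ enlarges the structure relative to the healing length. The phases are of order one and the density modulation is of order $1/\nu$, so (9) resolves both. The sine-Gordon description of a relative phase is due to Son and Stephanov [16]. The bound (9) justifies it on a flow with a horizon.

The common phase is massless, and its rays are null Kerr geodesics. For the relative phase $s=f_+-f_-$ the conformal factor matters, but the coupling can compensate for it exactly. Let $\Box$ be the wave operator of (3), and define $W=n/c\Lambda$ and $V=W^{-1/2}\Box W^{1/2}$. For a constant $\mu$, choose

$$
J=\frac{\hbar^2}{4m}\,\frac{\mu^2-V}{k^2b^2r}.\tag{10}
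$$

Then $\Phi=\sqrt W\,s$ satisfies, in the Kerr zone,

$$
(\Box-\mu^2)\Phi=(\mu^2-V)\Big[\sqrt W\sin\frac{\Phi}{\sqrt W}-\Phi\Big]=-\lambda\Phi^3+O(\Phi^5),\tag{11}
$$

with $\lambda=(\mu^2-V)/6W$. The linear part is **exactly the Klein-Gordon equation with constant mass on the Kerr metric**. For $\mu M\gg1$, wave packets therefore follow time-like Kerr geodesics everywhere in the zone, including across the horizon.

The cubic term makes the packets collide, which gives a collisional Penrose process $1+2\to3+4$ [17]. Take a point $r_0$ of the ergoregion, where $\beta=\omega R/N>1$. In the orthonormal frame of the observer with zero angular momentum, choose the momenta (energy; radial, azimuthal)

$$
p_{1,2}=K\big(1;\ \pm z\sqrt{1-w^2},\ w\big),\qquad p_{3,4}=K\big(1\pm wz;\ 0,\ w\pm z\big),\tag{12}
$$

where $0<w,z<1$ and $K=\mu[(1-w^2)(1-z^2)]^{-1/2}$. All four have mass $\mu$, and $p_1+p_2=p_3+p_4$. Their energies at infinity are

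$$
E_{1,2}=NK(1+\beta w),\qquad E_{3,4}=NK\,[1+\beta w\pm z(w+\beta)].\tag{13}
$$

For every $a>M/\sqrt2$, the parameters can be chosen so that geodesics 1, 2 and 3 come from infinity and return to it, while geodesic 4 has $E_4<0$ and crosses the horizon. For example, $a=M$, $r_0=3M/2$, $w=3/5$ and $z=12/13$ give

$$
(E_1,E_2,E_3,E_4)=\frac{\mu}{20}\sqrt{\frac3{55}}\;(169,\ 169,\ 365,\ -27).
$$

For $a=M$, the ratio $E_3/(E_1+E_2)$ in this family can be brought arbitrarily close to $3/2$. Such kinematics is familiar in relativity, where larger ratios are known [17]. What we add is that the condensate carries it out.

Launch four packets along these geodesics with small amplitudes $\delta\zeta_j$. Apart from a phase shift, the collision changes the amplitude of the fourth packet at leading order by

$$
6i\delta^3I\,\zeta_1\zeta_2\bar\zeta_3,\tag{14}
$$

where the overlap $I$ is nonzero for large $\mu$. Three packets sent from outside the ergoregion thus excite the negative-energy packet even when it is initially absent. When it is seeded, the populations change by $(-\mathcal N,-\mathcal N,\mathcal N,\mathcal N)$, where

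$$
\mathcal N=-12\delta^4\,\mathrm{Im}(I\zeta_1\zeta_2\bar\zeta_3\bar\zeta_4).\tag{15}
$$

For phases giving $\mathcal N>0$, the three escaping packets gain the energy $|E_4|\mathcal N$. The limits are ordered: $\mu$ is fixed and large, then $\delta$ is small, then $\nu$ is large. In the four-wave mixing of Ref. [5] the pump is the vortex background itself. Here all four participants are massive particles on Kerr geodesics.

These results hold in mean field and for finite times. We have not evaluated $C$, and we make no claim about long-time stability. Equation (1) omits interactions between opposite spins, the TE-TM splitting and gain saturation. The background is maintained externally, so the process does not remove a vortex from the black hole, as it does in Ref. [11]. The profile $\alpha(\rho)$ could be set by the exciton fraction or, for atoms, by the transverse confinement. A uniform $\alpha$ can also be used with distributed gain and loss, which alters the packet amplitudes but not their trajectories. The spontaneous version of the collision, driven by quantum fluctuations, is a natural next problem.

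In summary, irrotationality does not prevent an exact simulation of the Kerr equator. It fixes the flow and imposes the sharp threshold $k=3/2$ for the whole exterior. On this flow, spin waves are massive Kerr particles whose orbits and Penrose collisions follow from the Gross-Pitaevskii equation with a controlled error.

## Supplemental Material

We derive the flows and their range, prove the bound (9), and establish the geodesic motion and the Penrose process. Primes denote $d/dr$.

### Classification of the flows

Under (4), $\partial_\varphi=\partial_\chi/k$ and $\partial_t=\partial_T+\Omega\partial_\chi$. Compare the three scalar products of these vectors, and the norm of $d\rho$, in the equation $g=\Lambda^2\gamma$. With $\mathcal M=|v_\rho|/c$, this gives the necessary conditions

$$
\Lambda=\frac{R}{k\rho},\qquad \frac{\ell}{\rho^2}=k(\omega-\Omega),\qquad c^2-v_\rho^2=\frac{N^2}{\Lambda^2},\qquad 1-\mathcal M^2=\frac{\Lambda^2\rho'^2\Delta}{r^2}.\tag{S1}
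$$

Since $\omega$ is not constant, $\ell\neq0$. The second condition then fixes $\rho(r)$, with $\rho'/\rho=(P'/2P)\,\omega/(\omega-\Omega)$. The last two conditions give

$$
c=\frac{k^2\rho^2r}{R^3|\rho'|},\qquad 1-\mathcal M^2=\frac{F}{k^2}\Big(\frac{\omega}{\omega-\Omega}\Big)^2.\tag{S2}
$$

For $\Omega=0$ this is (5). The expression for $c^2-v^2$ in the main text follows from $r^2\Delta-4M^2a^2=(r-2M)P$.

The conditions are also sufficient. Take $\rho'>0$ and $v_\rho=-c\mathcal M$, and define

$$
dT=dt-\mathcal M\frac{\sqrt{rP}}{\Delta}dr,\qquad d\chi=\frac{d\varphi}{k}+\Omega\,dt-\omega\,(dt-dT).\tag{S3}
$$

By (S1) and (S2), the first relation is $dT=dt+v_\rho\,d\rho/(c^2-v_\rho^2)$. Therefore

$$
\gamma=-(c^2-v_\rho^2)\,dT^2+\frac{d\rho^2}{1-\mathcal M^2}+k^2\rho^2(d\chi-\omega\,dT)^2=\Lambda^{-2}g .
$$

To cross the horizon, use the ingoing Kerr coordinates $dT_{\rm in}=dT+(r^2+a^2)dr/\Delta$ and $d\chi_{\rm in}=d\chi+a\,dr/\Delta$. We have

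$$
\mathcal M=1+O(\Delta),\qquad rP=(r^2+a^2)^2-a^2\Delta,\qquad \omega\,(r^2+a^2)=a+O(\Delta),
$$

where $O(\Delta)$ means $\Delta$ times an analytic function. Thus $T_{\rm in}-t$ and $\chi_{\rm in}-\varphi/k-\Omega t$ are analytic in $r$ at $r_H$, even for $a=M$. The identity $g=\Lambda^2\gamma$ extends across the future horizon.

### Maximal radius of the Kerr zone

Put $x=M/r$ and $y=a^2/r^2$, so that $0<y\le1$ for $r\ge r_H$. Then

$$
F=(1-2x+y)\,\frac{(3+y)^2}{4(1+y+2xy)}.
$$

The first factor vanishes at $r_H$ and increases for $r>a^2/M$, hence for $r>r_H$. The logarithmic derivative of the second factor with respect to $\ln r$ is

$$
\frac{2y\,(1+9x-y-xy)}{(3+y)(1+y+2xy)}>0 .
$$

So $F$ increases strictly from $0$ to $9/4$. For $\Omega=0$, the requirement $\mathcal M^2\ge0$ holds on the whole exterior exactly when $k\ge3/2$. In that case $v_\rho$ never vanishes.

For $k=1$, the sign of $1-F$ is that of

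$$
18x-5+y(20x-11)+y^2(2x-7)-y^3 .
$$

At $x=1/3$ we have $y\le1/9$, and this expression is at least $320/729$. At $x=5/18$ it is negative. Hence $3M<r_*<18M/5$, and $r_*\to18M/5$ as $a\to0$.

For $\Omega\ne0$, a map of the whole exterior sends $r\to\infty$ to a finite nonzero $\rho$, with $|\rho'|\propto r^{-4}$. By (S2), $c\propto r^2$ diverges there. Finite ranges remain possible. With $k=1$ and $\Omega=-\omega(r_H)/2$, we have $\omega/(\omega-\Omega)\le2/3$ outside the horizon, so (S2) gives $\mathcal M^2>0$ for all $r\ge r_H$.

### Stationary solution of the Gross-Pitaevskii equation

We place the condensate in an annulus with Neumann walls. The profiles $n>0$, $c>0$, $\Lambda>0$ and $v_\rho$ are extended smoothly outside the Kerr zone, with $v_\rho=0$ and $n$ constant near both walls. We extend $\kappa$ in the form $\mu^2\Lambda^2+O(1)$. Then

$$
\psi_0=\sqrt n\,\exp\Big(i\nu\varphi+\frac{im}{\hbar}\int v_\rho\,d\rho\Big)
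$$

solves (1) exactly if $\alpha$ and $U$ are given by (7) and

$$
\Gamma=-\frac{\hbar}{2n}\nabla\cdot(n\mathbf v).
$$

These relations for $U$ and $\Gamma$ are the real and imaginary parts of (1). The density in (7) makes $\Gamma$ vanish in the Kerr zone.

Equation (8) is a semilinear wave equation with a bounded smooth nonlinearity. Smooth data therefore give smooth solutions, and signals move at speed $c$ relative to the fluid. Given $[t_1,t_2]$, we take $c$ small enough near the walls that no signal from the Kerr zone reaches them. Data supported in the zone then give solutions that vanish near the walls, as (9) requires.

### Error of the hydrodynamic limit

We use the modulated-energy method [18], after dividing by the approximate solution as in Ref. [19]. Set $m=\ell=1$, so that $\hbar=\epsilon=1/\nu$ and $J=\epsilon^2\kappa/4$. All constants below are independent of $\epsilon$. Solutions of (1) are global in $H^2$ by the argument of Ref. [20].

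Write $\Psi_\pm=\psi_0e^{h_\pm}$, with $h_\pm=\epsilon\sigma_\pm+if_\pm$ and $\sigma_\pm=-Df_\pm/2c^2$. Inserting $\Psi_\pm$ into (1), the left side minus the right side is $\mathcal R_\pm\Psi_\pm$, where

$$
\mathcal R_\pm=i\epsilon Dh_\pm+\frac{\epsilon^2}{2}\big[\mathcal Lh_\pm+(\nabla h_\pm)^2\big]-c^2(e^{2\epsilon\sigma_\pm}-1)+\frac{\epsilon^2\kappa}{4}(e^{h_\mp-h_\pm}-1).
$$

The real terms of order $\epsilon$ cancel by the choice of $\sigma_\pm$. The imaginary terms of order $\epsilon^2$ cancel by (8). Thus, in the $C^1$ norm,

$$
\mathrm{Re}\,\mathcal R_\pm=O(\epsilon^2),\qquad \mathrm{Im}\,\mathcal R_\pm=O(\epsilon^3).\tag{S4}
$$

Now put $\psi_\pm=\Psi_\pm u_\pm$. For the rest of this section we drop the sign and write $\tilde u$ for the other component. We also let $n$, $\mathbf v$ and $\mathcal L$ refer to $\Psi_\pm$, whose density is $|\psi_0|^2e^{2\epsilon\sigma_\pm}$ and whose velocity exceeds the background one by $\epsilon\nabla f_\pm$. These fields are smooth uniformly in $\epsilon$, and $n$ is bounded below. With $q=|u|^2-1$, Eq. (1) becomes

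$$
i\epsilon(\partial_t+\mathbf v\cdot\nabla)u=H+G,
$$

$$
H=-\frac{\epsilon^2}2\mathcal Lu+\alpha nqu,\qquad G=-\mathcal Ru-\epsilon^2\mathcal B\,(\tilde u-u),
$$

where $\mathcal B=\kappa\Psi_\mp/4\Psi_\pm$ is bounded in $C^1$. At the walls, $u$ satisfies the Neumann condition and $\mathbf v$ is tangent, so no boundary terms arise. Define

$$
\mathcal E=\sum_\pm\int n\Big[\frac{\epsilon^2}{2}|\nabla u|^2+\frac{\alpha n}{2}q^2+\epsilon^2|u-1|^2\Big].\tag{S5}
$$

We show that $\dot{\mathcal E}\le C(\mathcal E+\epsilon^4)$.

*Transport terms.* The time dependence of $n$ contributes at most $C\mathcal E$. After integration by parts, the advection $-\mathbf v\cdot\nabla u$ contributes

$$
\int\Big[-\epsilon^2n\,\partial_iv_l\,\mathrm{Re}(\partial_i\bar u\,\partial_lu)+\epsilon^2\,\nabla\!\cdot\!(n\mathbf v)\Big(\frac{|\nabla u|^2}{2}+|u-1|^2\Big)+\frac{q^2}{2}\nabla\!\cdot\!(\alpha n^2\mathbf v)\Big]\le C\mathcal E .
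$$

This step does not require the flow to be subsonic.

*First two terms of (S5).* Their variation with respect to $\bar u$ is $nH$. Hence $H$ drops out of their time derivative, which leaves

$$
\frac2\epsilon\,\mathrm{Im}\int n\bar HG=\epsilon\,\mathrm{Im}\int n\nabla\bar u\cdot\nabla G+\frac2\epsilon\,\mathrm{Im}\int\alpha n^2q\,\bar uG .
$$

For the part $-\mathcal Ru$ of $G$, the real part of $\mathcal R$ enters only through its gradient. By (S4), this part contributes at most

$$
C\int\big[\epsilon^4|\nabla u|^2+\epsilon^3|u||\nabla u|+\epsilon^2(|q|+q^2)\big]\le C(\mathcal E+\epsilon^4),
$$

where we used $\|u\|_{L^2}^2\le C(1+\mathcal E)$. The coupling part of $G$ contributes at most

$$
C\int\big[\epsilon^3|\nabla u|\,(|\nabla u|+|\nabla\tilde u|+|\tilde u-u|)+\epsilon|q||u||\tilde u-u|\big]\le C\mathcal E .
$$

The last step uses

$$
|u||\tilde u-u|\le3\,(|u-1|+|\tilde u-1|+|q|+|\tilde q|).
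$$

This is immediate if both moduli are at most 2. Otherwise it follows from $2\varrho^2\le3(\varrho^2-1)$, where $\varrho>2$ is the larger modulus.

*Last term of (S5).* The remaining contribution is $2\epsilon\,\mathrm{Im}\int n(\bar u-1)(H+G)$. Its $H$ part equals $-2\epsilon\int\alpha n^2q\,\mathrm{Im}\,u$, which is at most $C\mathcal E$ because $|\mathrm{Im}\,u|\le|u-1|$. Since $|G|\le C\epsilon^2(1+|u-1|+|\tilde u-1|)$, its $G$ part is at most $C(\mathcal E+\epsilon^4)$.

Initially $\mathcal E=0$. Gronwall's inequality gives $\mathcal E\le C\epsilon^4$ on $[t_1,t_2]$, which is (9).

### Wave packets and time-like geodesics of the Kerr metric

By (8), the relative phase obeys $-D(c^{-2}Ds)+\mathcal Ls=\kappa\sin s$. In Cartesian laboratory coordinates, $\sqrt{-g}=\Lambda^3c$, so

$$
\sqrt{-g}\,Wg^{\mu\nu}=n\gamma^{\mu\nu}.
$$

Where $\nabla\cdot(n\mathbf v)=0$, we also have $\partial_\mu(n\gamma^{\mu\nu}\partial_\nu s)=n[-D(c^{-2}Ds)+\mathcal Ls]$. Together these give

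$$
W^{-1}\nabla^\mu(W\nabla_\mu s)=\Lambda^{-2}\kappa\sin s .
$$

For $s=\Phi/\sqrt W$, the left side is $W^{-1/2}(\Box-V)\Phi$. The choice $\kappa=\Lambda^2(\mu^2-V)$, which is (10), yields (11).

For uniform $\alpha$, one takes $n=mc^2/\alpha$ instead. The proof of (9) is unchanged. The wave equation acquires a first-order term proportional to $\nabla\cdot(n\mathbf v)Ds$, which does not enter the eikonal equation.

We use the standard Gaussian beam construction [21]. Fix a compact segment of a time-like geodesic, with momentum $p$ and $p^2=-\mu^2$, and let $\mu\to\infty$ at fixed $p/\mu$. There is a function $B=\mathcal A e^{i\mu S}$, supported in an arbitrarily thin tube around the segment, with these properties:

- On the segment, $S$ is real, $\mu\,dS=p$, and the leading term of $\mathcal A$ is nonzero.
- In the tube, $\mathrm{Im}\,S$ is bounded below by a positive multiple of the squared distance to the segment.
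- $(\Box-\mu^2)B=O(\mu^{-\infty})$, where this symbol stands for any prescribed negative power of $\mu$.

The linearized equation for $s$ has the positive energy $\int n[c^{-2}(Ds)^2+|\nabla s|^2+\kappa s^2]$. Integration by parts, as for the transport terms above, bounds its growth rate independently of large $\mu$. The exact linear solution with the initial data of $B$ therefore stays within $O(\mu^{-\infty})$ of $B$. It is a packet of width $O(\mu^{-1/2})$ moving along the geodesic.

### Kinematics of the Penrose process

A particle with local momentum $(p^0;p^r,p^\chi)$ has $L=Rp^\chi$ and $E=N(p^0+\beta p^\chi)$, which gives (13). Here $\beta=2Ma/(r\sqrt\Delta)$ exceeds 1 exactly when $r<2M$. The radial motion obeys $r^3\dot r^2=Y(r)$, with

$$
\begin{aligned}
Y&=r\Delta\Big[\frac{(E-\omega L)^2}{N^2}-\mu^2-\frac{L^2}{R^2}\Big]\\
&=(E^2-\mu^2)r^3+2M\mu^2r^2+[a^2(E^2-\mu^2)-L^2]\,r+2M(L-aE)^2 .
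\end{aligned}\tag{S6}
$$

*Escape criterion.* If $E>\mu$, then $Y$ is convex for $r>0$. Suppose that $Y(r_0)\ge0$ and $Y(r_1)<0$ for some $r_1\in(r_H,r_0)$. Then $Y$ has a simple zero in $(r_1,r_0]$ and is positive beyond it. The geodesic comes from infinity and returns there.

*The case $a>M/\sqrt2$.* Consider the prograde null ray tangent to the circle $r_0$, with $E=1$. It has $L=R/[N(1+\beta)]$, $Y(r_0)=0$ and

$$
r_0Y'(r_0)=2r_0^3-2M(L-a)^2 .
$$

At $r_0=2M$ we have $L-a=2M^2/a$, so $Y'(r_0)>0$ precisely when $a>M/\sqrt2$. Fix $r_0$ slightly below $2M$. Then $Y(r_1)<0$ for some $r_1$ slightly below $r_0$.

As $w\to1$, the ratios $L/E$ and $\mu/E$ of particles 1, 2 and 3 tend to those of this ray, uniformly in $z$. All three therefore meet the escape criterion for $w$ close to 1. Next choose

$$
\frac{1+\beta w}{w+\beta}<z<1 ,
$$

which is possible because $(\beta-1)(1-w)>0$. Then $E_4<0$.

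*The case $a=M$.* Suppose that $L>2ME$. Then $E-\omega L$ is positive at $r_0$ and negative at the horizon. At its zero $Y<0$, so the criterion applies if $E>\mu$. For particles 1 and 2, the condition $L>2ME$ reads

$$
w>\frac{2Mr_0}{r_0^2+Mr_0+2M^2}.
$$

It then also holds for particle 3, whose azimuthal velocity $(w+z)/(1+wz)$ is larger.

At $r_0=3M/2$ the threshold is $12/23<3/5$, with $\beta=8/3$ and $N^2=3/55$. The example in the main text has $K=13\mu/4$ and $E_1\simeq1.97\mu>\mu$, so it is admissible.

As $r_0\to M$, the threshold tends to $1/2$ and $\beta\to\infty$. Taking $w$ just above the threshold and $z\to1$ gives

$$
\frac{E_3}{E_1+E_2}=\frac12\Big[1+z\,\frac{w+\beta}{1+\beta w}\Big]\to\frac32 .
$$

*Capture of particle 4.* Since $E_4<0$, we have $L_4<0$. The allowed radii satisfy

$$
E_4\ge\omega L_4+\sqrt{N^2\mu^2+L_4^2N^2/R^2},
$$

with equality at $r_0$. On $(r_H,2M]$ we have $r\Delta'/\Delta\ge2r/(r-M)\ge4$ and $rP'/P<3$. Hence $\omega L_4$, $N^2=r\Delta/P$ and $N^2/R^2=r^2\Delta/P^2$ all increase strictly with $r$. So $r_0$ is the maximal radius and the only turning point outside the horizon, and particle 4 falls in.

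Particle 3 has its minimal radius at $r_0$. Geodesics 3 and 4 therefore meet only once.

### Details of the four-wave mixing

Interacting Gaussian beams have been used to probe nonlinear wave equations in inverse problems [22], and we follow that technique. Choose $t_1<t_2$ on either side of the collision, so that the four geodesics stay in the Kerr zone and occupy distinct points at both times. For $k\ge3/2$, particles 1, 2 and 3 can start arbitrarily far away. At $t_2$, particle 4 can already be inside the horizon.

Let $B_j$ be the four beams, with disjoint supports at $t_1$ and at $t_2$. Normalize them at $t_1$ in the Klein-Gordon product

$$
(B,\Phi)=i\int(\bar B\,\partial_\perp\Phi-\Phi\,\partial_\perp\bar B)\,d\Sigma ,
$$

where $\partial_\perp$ is the future unit normal derivative on a slice of constant $t$. Their amplitudes $\mathcal A_j$ are then of order one. Take $f_\pm=\pm s/2$, with the initial data of $\delta\sum_j(\zeta_jB_j+\text{c.c.})$ for $\Phi$. The mode amplitudes $X_j=(B_j,\Phi)$ start from $\delta\zeta_j$.

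At fixed $\mu$, the solution is smooth and odd in $\delta$:

$$
\Phi=\delta\Phi^{(1)}+\delta^3\Phi^{(3)}+O(\delta^5).
$$

The linear energy bound gives $\Phi^{(1)}=\sum_j(\zeta_jB_j+\text{c.c.})+O(\mu^{-\infty})$, and it shows that $\Phi^{(3)}$ grows at most as a power of $\mu$. Green's identity and (11) then give

$$
(B_j,\Phi^{(3)})_{t_2}=i\int\lambda\,\bar B_j\,(\Phi^{(1)})^3\,d\,\mathrm{vol}_g+O(\mu^{-\infty}).\tag{S7}
$$

Expand the cube. Each term has a complex phase with nonnegative imaginary part. It is $O(\mu^{-\infty})$ unless its geodesics meet at a point where the signed momenta add to zero [23]. Terms with different beams vanish near $t_1$ and $t_2$. Oscillating terms with a single beam are negligible on each time slice, because $L_j\ne0$. So the time endpoints do not contribute.

A sum of three future-directed momenta of mass $\mu$ has mass at least $3\mu$. The only possible resonances are therefore $p_i+p_j=p_l+p_{l'}$. There are three cases.

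- An index is repeated on one side. Strict convexity of the mass shell then forces all four momenta to coincide, so only one beam is involved.
- An index is repeated on opposite sides. The other two momenta then coincide, so they belong to the same beam. These terms, with those of the first case, add $i\vartheta_j\zeta_j$ to (S7), with $\vartheta_j$ real. This is a phase shift.
- All indices differ. The four geodesics meet only at the collision point, where (12) allows only $p_1+p_2=p_3+p_4$.

The last case has multiplicity 6 and involves the integral

$$
I=\int\lambda\,B_1B_2\bar B_3\bar B_4\,d\,\mathrm{vol}_g .
$$

Its phase is stationary at the collision point. The imaginary part of its Hessian is a sum of four nonnegative forms, each vanishing only along the corresponding geodesic. These directions differ, so the sum is positive definite. Stationary phase in three dimensions [23], with $\lambda\sim\mu^2/6W$, gives

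$$
|I|=I_0\,\mu^{1/2}\,[1+O(1/\mu)],\qquad I_0>0 .
$$

Up to $O(\mu^{-\infty})$ and the phase shifts, the coefficients of $\delta^3$ in $X_1,\dots,X_4$ at time $t_2$ are therefore

$$
6i\bar I\zeta_3\zeta_4\bar\zeta_2,\qquad 6i\bar I\zeta_3\zeta_4\bar\zeta_1,\qquad 6iI\zeta_1\zeta_2\bar\zeta_4,\qquad 6iI\zeta_1\zeta_2\bar\zeta_3 .
$$

The last of these is (14). The phase shifts do not change $|X_j|^2$ at order $\delta^4$. Relative to linear propagation, the populations $|X_j|^2$ thus change by $(-\mathcal N,-\mathcal N,\mathcal N,\mathcal N)$, with $\mathcal N$ given by (15). The energy of the three escaping packets changes by $\mathcal N(E_3-E_1-E_2)=|E_4|\mathcal N$.

Finally, each $X_j$ is a linear functional of $s$ and $Ds$. These are the relative phase and, up to a known factor, the density imbalance of $\Psi_\pm$. By (9), the solution of the full equation (1) reproduces both with an error $O(1/\nu)$. For large $\nu$, this error is smaller than the signals (14) and (15).
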